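\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\def\Rea{\mathrm{Re}\, }
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\title{Entire functions with the same maximum modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Blumenthal's conjecture for all entire functions with infinitely
many zeros, and for all entire functions with $f(0)f'(0)\neq 0$: such a
function is determined by its maximum modulus, up to rotations and a
reflection.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much of an entire function $f$ can be recovered from its maximum
modulus
$$M(r,f)=\max_{|z|=r}|f(z)|.$$
Put $f^*(z)=\overline{f(\overline{z})}$, and call $f$ and $g$
{\em equivalent} if
$$g(z)=\lambda f(\mu z)\quad\mbox{or}\quad g(z)=\lambda f^*(\mu z),\qquad
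|\lambda|=|\mu|=1.$$
Equivalent functions have the same maximum modulus. The converse statement is
{\em Blumenthal's conjecture}, named after the paper \cite{B} of 1907. It is
Problem 2.15 in Hayman's collection \cite{HL}, where it is posed both for
entire functions and for polynomials.

The curves on which the maximum is attained were studied in \cite{B}, and near
the origin by Hayman \cite{H}. The conjecture was proved by Hayman, Tyler and
White \cite{HTW} for polynomials with at most four non-zero terms. We know of
no earlier result for transcendental functions, or for general polynomials of
large degree.

We begin by turning the question into one about inverse functions. Suppose
that $M(r,f)=M(r,g)=:M(r)$ for small $r$, and that $f$ is not a monomial.
The first terms of the Taylor series of $f$ and $g$ have the same degree and
the same modulus. Dividing by them, we may assume that $f(0)=g(0)=1$. If
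$f(z)=1+az^p+\ldots$ with $a\neq0$, then $M(r)=1+|a|r^p+O(r^{p+1})$, so $p$ and
$|a|$ are the same for $g$. Consider the meromorphic functions
$$A_1(z)=z\frac{f'(z)}{f(z)},\quad A_2=A_1^*,\quad
A_3(z)=z\frac{g'(z)}{g(z)},\quad A_4=A_3^*.$$
They satisfy
\begin{equation}\label{lead}
|A_i(z)|\sim p|a||z|^p,\quad z\to 0,\quad 1\leq i\leq 4.
\end{equation}

The function $\log M$ is convex in $\log r$. Let $r$ be a small number at which
it has a derivative $b=d\log M/d\log r$, and let $z$ be a point with $|z|=r$
and $|f(z)|=M(r)$. The function $\log M(|\cdot|)-\log|f|$ has a minimum at $z$,
which gives the classical relation $A_1(z)=b$. In particular $b>0$. There are
$p$ holomorphic germs $\phi$ with $\phi(0)=0$ and $A_1(\phi(t))=t^p$, and
$z=\phi(b^{1/p})$ for one of them. The same applies to $g$, with the same $b$.
Some pair of germs, $\phi_1$ for $f$ and $\phi_3$ for $g$, serves for
uncountably many $r$. Then $|\phi_1(t)|=|\phi_3(t)|$ for uncountably many real
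$t$. Setting $\phi_2=\phi_1^*$ and $\phi_4=\phi_3^*$, we obtain the identities
\begin{equation}\label{main}
\phi_1\phi_2=\phi_3\phi_4,\qquad A_i(\phi_i(t))=t^p,\quad 1\leq i\leq 4.
\end{equation}

If $\phi_3=\mu\phi_1$ with a constant $\mu$, then $|\mu|=1$ and
$A_3(\mu z)=A_1(z)$, so $g(\mu z)=f(z)$. Replacing $g$ by $g^*$ interchanges
the indices $3$ and $4$. So our task is to deduce from (\ref{main}) that
$\phi_3/\phi_1$ or $\phi_4/\phi_1$ is constant.

\section{Statement and discussion of results}

We prove the following.

\begin{theorem}
Let $f(z)=z^q(a_0+a_1z+\ldots)$, $a_0\neq 0$, and $g$ be entire functions such
that $M(r,f)=M(r,g)$ for all sufficiently small $r$. Then $f$ and $g$ are
equivalent in each of the following cases:

a) $a_1\neq 0$;

b) $f$ has infinitely many zeros;

c) $f$ and $g$ are of finite order and have no zeros in $\C\backslash\{0\}$.
\end{theorem}

In a) and b) nothing is assumed about $g$, and there is no restriction on
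growth. Part b) and Hadamard's factorization theorem give

\begin{corollary}
Blumenthal's conjecture is true for all entire functions of finite
non-integer order.
\end{corollary}

For polynomials one can also use large $r$.

\begin{corollary}
Let $f(z)=z^q(a_0+\ldots+a_nz^n)$, $a_0a_n\neq 0$, and suppose that $a_1\neq0$
or $a_{n-1}\neq0$. Then every entire function $g$ with $M(r,g)\equiv M(r,f)$ is
equivalent to $f$.
\end{corollary}

Here $g$ must be a polynomial of degree $q+n$, and in the second case we apply
a) to $z^{q+n}f(1/z)$ and $z^{q+n}g(1/z)$. So in each degree the conjecture
holds outside a set of complex codimension two.

Theorem 1 does not settle the whole conjecture. It remains open for functions
with finitely many zeros and $a_1=0$, apart from the cases covered by c),
Corollary 2 and \cite{HTW}. In this class small values of $r$ are not enough.
For example, the primary factor $(1-z)e^z$ and the function $e^{z^2/2}$ both
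have maximum modulus $e^{r^2/2}$ for $r\leq 2$. The polynomials
$$(1-\sqrt{3}z)(1+z/\sqrt{3})^3\quad\mbox{and}\quad (1-z^2)^2$$
both have maximum modulus $(1+r^2)^2$ for $r\leq\sqrt{3}$. Nor can small $r$ be
replaced by large $r$ in a) or c): all functions $\exp(-z^2/2+cz-c^2/4)$,
$c>0$, have maximum modulus $e^{r^2/2}$ for $r\geq c/2$.

The plan of the proof is taken from Eremenko's paper \cite{E} on spherical
metrics. There two entire functions which are real on a common arc are shown,
by a theorem of Stephenson \cite{S}, to satisfy a global functional relation.
Their behavior at infinity then reduces this relation to one special case,
which is treated separately.

Our functions $A_1$ and $A_3$ are real on two different arcs, whose
corresponding points have the same distance from the origin. Stephenson's
theorem does not apply, and Section 3 provides a substitute. We continue
(\ref{main}) analytically and observe that one side cannot return to zero
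unless the other does. This forces $\phi_3$ or $\phi_4$ to be an algebraic
function of $\phi_1$. When $p=1$ this function is linear-fractional, and a)
follows in Section 4. In case b), the behavior of the algebraic relation at
infinity allows us to replace the $A_i$ by polynomials. This is done in
Section 6, and the polynomial case is treated in Section 5. There we borrow
the method and a theorem from the solution of the polynomial moment problem by
Pakovich and Muzychuk \cite{PM}.

\section{Continuation of the inverse functions}

Let $E$ be the countable set consisting of the critical values of the $A_i$,
and of the values $A_i(\infty)$ for those $A_i$ which are rational. At a point
$b\in\C\backslash E$ each $A_i^{-1}$ has at most countably many branches, and
they are holomorphic. We call a path {\em free} if all branches of all four
inverse functions at either of its ends can be continued along it.
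\vspace{.1in}

\noindent
{\bf Theorem of Gross} \cite[Ch. XI]{Ne}.
{\em A holomorphic germ of the inverse of a function meromorphic in $\C$ can be
continued analytically along almost every ray issuing from its center.}
\vspace{.1in}

By this theorem and Fubini's theorem, the segment $[b,b']$ is free for almost
all pairs $(b,b')$. Let $\Omega$ be the set of those $b\notin E$ for which
$[b,b']$ is free for almost all $b'$. Its complement has measure zero. Every
path with ends in $\Omega$ can be approximated uniformly by free polygonal
paths with the same ends. If a branch can be continued along the original path,
then all sufficiently close paths give the same result. So any continuation of
finitely many branches between points of $\Omega$ can be performed along a
free path.

Let $D=\{|b|<\epsilon\}$, where $\epsilon$ is so small that
$U_i=\phi_i(\{|t|<\epsilon^{1/p}\})$ is a component of $A_i^{-1}(D)$ for each
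$i$. Fix $b_0\in D\cap\Omega$, $b_0\neq0$, and a branch of $b^{1/p}$ at $b_0$.
Put $x_i=\phi_i(b^{1/p})$. This is a branch of $A_i^{-1}$ at $b_0$. Let $Z_i$
be the set of the $p$ branches of $A_i^{-1}$ at $b_0$ with values in $U_i$.

Free loops based at $b_0$ permute the branches of each $A_i^{-1}$. They define
a group $G$ acting on the disjoint union of these four sets of branches,
transitively on each of them. From (\ref{main}) we get
\begin{equation}\label{cont}
(\gamma x_1)(\gamma x_2)=(\gamma x_3)(\gamma x_4),\quad\gamma\in G.
\end{equation}

\begin{lemma}\label{return}
If $\gamma x_1\in Z_1$, then $\gamma x_3\in Z_3$ or $\gamma x_4\in Z_4$.
If $\gamma x_3\in Z_3$, then $\gamma x_1\in Z_1$ or $\gamma x_2\in Z_2$.
\end{lemma}

The proof relies on the following result.
\vspace{.1in}

\noindent
{\bf Theorem of Fuchs} \cite{F}.
{\em Let $h$ be holomorphic in an unbounded region $V\neq\C$, and let
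$\limsup|h|\leq1$ at all finite boundary points. Then either $|h|\leq 1$ in
$V$, or $h$ has a pole at $\infty$, or}
$$\frac{\log\sup\{|h(w)|:w\in V,\ |w|=r\}}{\log r}\to\infty,\quad r\to\infty.$$

\begin{proof}[Proof of Lemma \ref{return}]
By symmetry it is enough to prove the first statement. Suppose that
$\gamma x_1\in Z_1$, $\gamma x_3\notin Z_3$ and $\gamma x_4\notin Z_4$.
Continue the four branches along free paths in $D$. The first stays in $U_1$,
so it is $O(|b|^{1/p})$. The third and the fourth stay outside $U_3$ and $U_4$,
so they are bounded away from zero. By (\ref{cont}), the values $w$ of the
second branch satisfy
$$|w|^p|A_2(w)|\geq c>0.$$
These values are dense in a component $V$ of $A_2^{-1}(D)$, so the inequality
holds throughout $V$.

Thus $h=\epsilon/A_2$ is holomorphic in $V$, and $1<|h(w)|\leq C|w|^p$ there,
while $|h|=1$ on $\partial V$. By the maximum principle $V$ is unbounded, and
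by the theorem of Fuchs $h$ has a pole at $\infty$. So $A_2$ is rational and
vanishes at $\infty$. But if $A_2$ is rational, then $f^*=Pe^Q$ with
polynomials $P$ and $Q$. Then $A_2=zP'/P+zQ'$ equals $\infty$ or $\deg P>0$ at
infinity, a contradiction.
\end{proof}

Let $H_i\subset G$ be the stabilizer of $x_i$, and let
$$s_{ij}=[H_i:H_i\cap H_j]\leq\infty$$
be the number of elements of the orbit $H_ix_j$. For $i\neq j$, let $Y_{ij}$ be
the irreducible component of the analytic curve $A_i(x)=A_j(y)$ in $\C^2$ which
contains the germ $(\phi_i,\phi_j)$. Since $Y_{ij}$ is irreducible, its points
with $A_i(x)\in\Omega$ are exactly those obtained by continuing $(x_i,x_j)$
along free paths. Hence $Y_{ij}$ has exactly $s_{ij}$ points over almost every
$x$. Complex conjugation now shows that $s_{ij}$ does not change when we
interchange $1$ with $2$ and, at the same time, $3$ with $4$. We also have
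$s_{ik}\leq s_{ij}s_{jk}$. Therefore
\begin{equation}\label{ineq}
s_{31}\leq s_{32}s_{24}s_{41}=s_{32}^2s_{13},\qquad
s_{14}\leq s_{13}s_{32}s_{24}=s_{13}^2s_{32}.
\end{equation}

The next theorem is a special case of a result in \cite{Bi}, combined with
Chow's theorem.
\vspace{.1in}

\noindent
{\bf Theorem of Bishop}.
{\em An analytic curve in $\C^2$ which has finite area with respect to the
product of two spherical metrics is algebraic.}
\vspace{.1in}

The area of $Y_{ij}$ is proportional to $s_{ij}+s_{ji}$. So $Y_{ij}$ is
algebraic whenever both $s_{ij}$ and $s_{ji}$ are finite.

\section{The case $p=1$}

In this section we prove a). Now $Z_i=\{x_i\}$, and Lemma \ref{return} says
that
$$H_1\subset H_3\cup H_4,\qquad H_3\subset H_1\cup H_2.$$
A group is not the union of two proper subgroups. So after replacing $g$ by
$g^*$ if necessary, $s_{13}=1$. For the same reason $s_{31}=1$ or $s_{32}=1$,
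and by (\ref{ineq}) we have $s_{31}=1$ in both cases. Thus $Y_{13}$ is the
graph of a linear-fractional transformation:
$$\phi_3=\frac{\mu\phi_1}{1-c\phi_1},\quad|\mu|=1.$$
We have to show that $c=0$.

Suppose not. Replacing $f(z)$ by $f(z/c)$ and $g(z)$ by $g(\mu z/c)$, we may
assume that $\mu=c=1$. Then $A_3(z/(1-z))=A_1(z)$, and letting $z\to1$ we see
that $A_3$ and $A_1$ are rational. Put
$$z'=\frac{z}{1-z},\qquad \xi=\frac1z-\frac12=\frac{1}{z'}+\frac12,\qquad
R(\xi)=A_1(z)=A_3(z').$$
For $z=\phi_1(t)$ with real $t$ we have $|z|=|z'|$, which means that
$\Rea\xi=0$. So $R$ is real on the imaginary axis. By (\ref{lead}) it has a
simple zero at $\infty$. Furthermore,
$$d\log f(z)=-\frac{R(\xi)\,d\xi}{\xi+1/2},\qquad
d\log g(z')=-\frac{R(\xi)\,d\xi}{\xi-1/2}.$$

Let $\xi_0$ be a pole of $R$. At least one of $z,z'$ is finite at $\xi_0$, so
the pole is simple; let $\rho$ be its residue. If $\xi_0\neq\pm1/2$, then both
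numbers $-\rho/(\xi_0\pm1/2)$ are positive integers, so $\xi_0$ and $\rho$ are
real. If $\xi_0=\pm1/2$, then one of the two formulas shows that $\rho$ is an
integer. Hence $R$ is real on the real axis as well. A rational function which
is real on both axes is even, so it cannot have a simple zero at $\infty$. This
proves a).

\section{The polynomial case}

We need a fact about the inverse of one polynomial. It will be derived from the
following consequence of the description of invariant subspaces in
\cite[Theorem 3.1]{PM}.
\vspace{.1in}

\noindent
{\bf Theorem of Pakovich and Muzychuk}.
{\em Let a group of permutations of $\Z/n\Z$ contain the cycle $j\mapsto j+1$.
Let $W\subset\Q^n$ be spanned by the vectors which are constant on the blocks
of some invariant partition with blocks of more than one element; the
partition with a single block is allowed. Then every invariant subspace of
$\Q^n$ either contains $W^\perp$ or is contained in $W$.}
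\vspace{.1in}

\begin{lemma}\label{sum}
Let $P$ be a non-constant polynomial with $P(0)=0$ which is not a polynomial in
$y^k$ for any $k>1$. Then the sum of those solutions $y(T)$ of $P(y)=T$ which
tend to $0$ as $T\to0$ is not constant.
\end{lemma}

\begin{proof}
We may assume that $n=\deg P>1$. Number the branches of $P^{-1}$ by $\Z/n\Z$ so
that after continuation to infinity along a fixed path
$y_j\sim ce^{2\pi ij/n}T^{1/n}$. The monodromy group contains $j\mapsto j+1$,
so every invariant partition consists of the cosets of a subgroup of $\Z/n\Z$.
Let $Z$ be the set of indices of the branches which tend to $0$. We may assume
that $0\in Z$.

The vectors $v\in\Q^n$ for which $\sum v_jy_j$ is constant form an invariant
subspace. They satisfy $\sum v_je^{2\pi ij/n}=0$, and so do all vectors of $W$.
Hence this subspace does not contain $W^\perp$, and it lies in $W$. So if the
lemma fails, the indicator function $1_Z$ belongs to $W$.

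Let $S_1,\ldots,S_r$ be the minimal non-zero subgroups whose cosets form
invariant partitions. Then $1_Z$ is a sum of functions, the $i$-th of which is
constant on the cosets of $S_i$. Therefore, for any $u_i\in S_i$,
\begin{equation}\label{alt}
\sum_{\varepsilon\in\{0,1\}^r}(-1)^{\varepsilon_1+\ldots+\varepsilon_r}
1_Z(\varepsilon_1u_1+\ldots+\varepsilon_ru_r)=0.
\end{equation}
The $S_i$ intersect trivially in pairs, so their orders are pairwise coprime.
The cosets of any sum of the $S_i$ again form an invariant partition. Hence an
element of the monodromy group which preserves $S=S_1\oplus\ldots\oplus S_r$
acts on $S$ coordinatewise. The monodromy at $T=0$ permutes $Z$ cyclically. Let
$\sigma=(\sigma_1,\ldots,\sigma_r)$ be its least positive power preserving $S$.
Then $Z\cap S$ is the orbit of $0$ under $\sigma$.

Let $I$ be the set of $i$ for which $\sigma_i$ is transitive on $S_i$. For
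$i\notin I$ choose $u_i\in S_i$ outside the $\sigma_i$-orbit of $0$, and let
$\ell$ be the least common multiple of the lengths of these orbits. The points
of $Z\cap S$ whose coordinates outside $I$ vanish form the orbit of $0$ under
$\sigma^\ell$. By coprimality this orbit is the product of the orbits $O_i$ of
$0$ under $\sigma_i^\ell$, $i\in I$. If $O_i\neq S_i$ for all $i\in I$, choose
$u_i\in S_i\backslash O_i$ for these $i$. Then the only non-zero term in
(\ref{alt}) is the one with $\varepsilon=0$, which is impossible.

Thus $S_i\subset Z$ for some $i$. The block $S_i$ corresponds to a
decomposition $P=Q_1\circ Q_2$, where $\deg Q_2=k=|S_i|>1$ and the $y_j$,
$j\in S_i$, form a fiber of $Q_2$. They all tend to $0$, so
$Q_2(y)=Q_2(0)+cy^k$. This contradicts the assumption on $P$.
\end{proof}

\begin{lemma}\label{poly}
Let $x_1,\ldots,x_4$ be non-constant meromorphic functions on a compact Riemann
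surface $\Sigma$ with the following properties:

(i) $x_1x_2=x_3x_4$, and $P_1(x_1)=\ldots=P_4(x_4)=:T$ for some polynomials
$P_i$ of the same degree $n\geq1$;

(ii) all $x_i$ vanish at some point $O$, and $x_2=\overline{x_1}$,
$x_4=\overline{x_3}$ on some arc;

(iii) wherever two of the $x_i$ vanish, their ratio has modulus $1$.

\noindent
Then $x_3/x_1$ or $x_4/x_1$ is constant.
\end{lemma}

\begin{proof}
We may assume that $T(O)=0$, so that $P_i(0)=0$. By (i) the $x_i$ have the same
polar divisor. By (iii) those of them which vanish at a given point do so to
the same order. Hence at every point the number of vanishing functions is the
same in the pairs $x_1,x_2$ and $x_3,x_4$.

Let $\widetilde\Sigma$ be the Galois closure of the covering $T$, and
$\mathcal{G}$ its group. Choose a point $o\in\widetilde\Sigma$ over $O$. Let
$C$ be the stabilizer of $o$, and $K_i$ the stabilizer of $x_i$. As $K_i$ is
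transitive on the zeros of $x_i$,
$$\{\gamma\in\mathcal{G}:x_i(\gamma o)=0\}=K_iC.$$
So the operators $L_i=\sum_{\gamma\in K_iC}\gamma$, acting on meromorphic
functions on $\widetilde\Sigma$, satisfy
\begin{equation}\label{oper}
L_1+L_2=L_3+L_4.
\end{equation}

Let $m_i$ be the largest integer such that $P_i$ is a polynomial in $x^{m_i}$.
Let $m=m_j$ be the smallest of these four numbers, and put $\Phi=x_j^m$. The
set $K_iC$ is invariant under left multiplication by the stabilizer of
$x_i^{m_i}$. Hence $L_i\Phi$ is a rational function of $x_i^{m_i}$. All
conjugates of $\Phi$ are finite where $T$ is finite, and are $O(|T|^{m/n})$ as
$T\to\infty$. So $L_i\Phi$ is a polynomial in $x_i^{m_i}$ whose degree in $x_i$
is at most $m$. Since $m\leq m_i$, this means that
$L_i\Phi=c_ix_i^m+\mathrm{const}$. We substitute this into (\ref{oper}).
Evaluation at $O$ shows that the constants cancel, so
\begin{equation}\label{lin}
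c_1x_1^m+c_2x_2^m=c_3x_3^m+c_4x_4^m.
\end{equation}

We claim that $c_j\neq0$. Consider the linear span of the conjugates of $\Phi$,
modulo constants, with a $\mathcal{G}$-invariant Hermitian product. The
averages $\Pi_K$ and $\Pi_C$ over $K_j$ and $C$ are orthogonal projections,
$\Pi_K\Phi=\Phi$, and $L_j$ is a positive multiple of $\Pi_K\Pi_C$. Write
$P_j(x)=P(x^m)$. Then $\Pi_C\Phi$ is the average of those solutions of $P(y)=T$
which vanish at $o$. It is not constant by Lemma \ref{sum}. So
$\langle\Pi_K\Pi_C\Phi,\Phi\rangle=\|\Pi_C\Phi\|^2>0$, which proves the claim.

Suppose now that neither $x_3/x_1$ nor $x_4/x_1$ is constant. At a zero of
$x_3/x_1$ the functions $x_2,x_3$ vanish, while $x_1,x_4$ are finite and
non-zero. There $|x_4/x_1|=|x_2/x_3|=1$ by (iii), so (\ref{lin}) gives
$|c_1|=|c_4|$. In the same way a pole of $x_3/x_1$ gives $|c_2|=|c_3|$, and a
zero of $x_4/x_1$ gives $|c_1|=|c_3|$. So all $c_i$ have the same non-zero
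modulus.

On the arc in (ii) we have $|x_1|=|x_3|$. Taking the squares of the moduli of
both sides of (\ref{lin}) on this arc, we find
$$\Rea(c_1\overline{c_2}x_1^{2m})=\Rea(c_3\overline{c_4}x_3^{2m}).$$
Two numbers with the same modulus and the same real part are equal or
conjugate. Hence one of the functions $(x_3/x_1)^{2m}$ and
$(x_3/x_2)^{2m}=(x_1/x_4)^{2m}$ takes some value on an infinite subset of
$\Sigma$, and so is constant. This is a contradiction.
\end{proof}

Part c) of Theorem 1 follows. In this case the $A_i$ are polynomials, so
$(\phi_1,\ldots,\phi_4)$ parametrizes a germ of an algebraic curve. Let
$\Sigma$ be its compact Riemann surface, and $x_i$ the coordinates. Comparing
the orders of the two sides of $x_1x_2=x_3x_4$ at a pole, we see that the $A_i$
have the same degree, so (i) holds with $P_i=A_i$. Property (ii) holds with $O$
corresponding to $t=0$ and the arc to real $t$. Property (iii) follows from
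(\ref{lead}).

\section{Completion of the proof of Theorem 1}

It remains to prove b), so let $A_1$ have infinitely many poles. For $p>1$ the
elementary fact about subgroups used in Section 4 is replaced by the following.
\vspace{.1in}

\noindent
{\bf Theorem of Neumann} \cite{N}.
{\em If a group is covered by finitely many cosets of subgroups, then it
remains covered after all cosets of subgroups of infinite index are removed.}
\vspace{.1in}

By Lemma \ref{return}, the group $H_1$ is covered by the $2p$ sets
$$\{\gamma\in H_1:\gamma x_i=y\},\quad y\in Z_i,\quad i=3,4.$$
Each of them is empty or is a coset of $H_1\cap H_i$. So after replacing $g$ by
$g^*$ if necessary, $s_{13}<\infty$. Similarly $s_{31}<\infty$ or
$s_{32}<\infty$, and by (\ref{ineq}) we have $s_{31}<\infty$ in both cases.
Thus $Y_{13}$ is algebraic. We now examine such algebraic relations at
infinity.

\begin{lemma}\label{poles}
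Let $x,y$ be non-constant meromorphic functions on a compact Riemann surface,
such that $A_i(x)=A_j(y)$, and let $A_i$ have infinitely many poles. Then $x$
and $y$ have the same poles, and at each of them the ratio of their orders
equals the ratio of their degrees.
\end{lemma}

\begin{proof}
The poles of $A_i(x)$ accumulate exactly at the poles of $x$. So $A_j$ also has
infinitely many poles, and the poles of $x$ and $y$ coincide. Let $n_i(r)$ be
the number of poles of $A_i$ in the disk of radius $r$. Consider a point where
$x$ and $y$ have poles of orders $e$ and $\lambda e$. Counting the poles of
$A_i(x)=A_j(y)$ near this point in two ways, we get
$$\lambda n_j(r^\lambda/C)-C\leq n_i(r)\leq\lambda n_j(Cr^\lambda)+C$$
for some constant $C$ and all large $r$. Since $n_j$ is increasing and
unbounded, this cannot hold for two different values of $\lambda$.
\end{proof}

Suppose first that $s_{14}=\infty$. Then $s_{32}=\infty$ by (\ref{ineq}), and
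Neumann's theorem gives
$$H_1x_3\subset Z_3,\qquad H_3x_1\subset Z_1.$$
Regard $x_1$ and $x_3$ as functions on the compact Riemann surface of $Y_{13}$.
Every component of $x_1^{-1}(U_1)$ contains a point over $x_1(b_0)$, and
$x_3\in U_3$ at such a point. Hence $x_3\in U_3$ on the whole component, and
$x_3=0$ wherever $x_1=0$. By symmetry $x_1$ and $x_3$ have the same zeros, and
by (\ref{lead}) these have the same orders. In particular $x_1$ and $x_3$ have
the same degree. By Lemma \ref{poles} their polar divisors also coincide. So
$x_3/x_1$ is constant, as required.

From now on let $s_{14}<\infty$. Then
$s_{21}=s_{12}\leq s_{14}s_{42}=s_{14}s_{31}<\infty$, and it follows that all
$s_{ij}$ are finite. So $(\phi_1,\ldots,\phi_4)$ parametrizes a germ of an
algebraic curve. Let $\Sigma$ be its compact Riemann surface; we keep the
notation $x_i$ for the coordinates. The map $t\mapsto\overline{t}$ extends to
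an anticonformal involution of $\Sigma$, which shows that $\deg x_1=\deg x_2$
and $\deg x_3=\deg x_4$. Lemma \ref{poles} and the identity $x_1x_2=x_3x_4$ now
imply that all $x_i$ have the same polar divisor. Properties (ii) and (iii) of
Lemma \ref{poly} hold for the same reasons as in case c). So it only remains to
construct the polynomials in (i).

Let $N$ be a common multiple of the orders of the poles. Near a pole on
$\Sigma$, any branch of $x_j^{1/N}$ is a function of any branch of
$\zeta=x_i^{1/N}$, of the form
$$\theta(\zeta)=\kappa\zeta+\kappa_0+\kappa_1\zeta^{-1}+\ldots,\quad
\kappa\neq0.$$
This gives finitely many germs at $\infty$, each leading from an index $i$ to
an index $j$. Their compositions which begin and end with the index $1$ form a
finitely generated group $\Gamma$, and
$$A_1(\theta(\zeta)^N)=A_1(\zeta^N),\quad\theta\in\Gamma.$$

\begin{lemma}\label{finite}
The group $\Gamma$ is finite.
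\end{lemma}

\begin{proof}
Let $X$ be the set of poles of $A_1(\zeta^N)$; it is unbounded. For
$\zeta\in X$, let $m(\zeta)$ be the multiplicity of $\zeta^N$ as a zero of $f$.
The residue of $A_1(\zeta^N)$ at this pole is $\zeta m(\zeta)/N$. Hence for
$\theta\in\Gamma$ and large $\zeta\in X$ we have $\theta(\zeta)\in X$ and
\begin{equation}\label{mult}
\frac{m(\theta(\zeta))}{m(\zeta)}=\frac{\zeta\theta'(\zeta)}{\theta(\zeta)}.
\end{equation}
We show that every $\theta\in\Gamma$ has finite order. If
$\theta(\zeta)=\kappa\zeta$, then $A_1(\kappa^Nz)=A_1(z)$, and the first Taylor
coefficient gives $\kappa^{Np}=1$. Otherwise
$$\theta(\zeta)=\kappa\zeta(1+c\zeta^{-\nu}+\ldots),\qquad
\frac{\zeta\theta'(\zeta)}{\theta(\zeta)}=1-\nu c\zeta^{-\nu}
+O(\zeta^{-\nu-1}),$$
where $c\neq0$ and $\nu\geq1$.

Suppose that $|\kappa|\neq1$. Passing to the inverse, we may assume that
$|\kappa|>1$. The orbit $\zeta_j$ of a large point of $X$ tends to $\infty$
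geometrically. By (\ref{mult}) the integers $m(\zeta_j)$ have a finite limit,
while $m(\zeta_{j+1})\neq m(\zeta_j)$ for large $j$. This is impossible, so
$|\kappa|=1$.

For the second iterate of $\theta$, the coefficient $c$ is replaced by
$c(1+\kappa^{-\nu})$. The left-hand side of (\ref{mult}) is real for both
$\theta$ and its second iterate. Letting $\zeta\to\infty$ in $X$, we conclude
that $\kappa^{-\nu}$ is real. So $\kappa$ is a root of unity.

Passing to an iterate, we see that it is enough to exclude the case
$\kappa=1$, $c\neq0$. We use the Leau--Fatou flower theorem \cite[\S 10]{M}.
After replacing $\theta$ by its inverse if necessary, the orbit $\zeta_j$ of a
given large point of $X$ tends to $\infty$, and $\zeta_j^\nu\sim\nu cj$. Then
(\ref{mult}) gives
$$m(\zeta_{j+1})/m(\zeta_j)=1-(1+o(1))/j.$$
So $m(\zeta_j)\to0$, which is impossible for positive integers.

Thus all elements of $\Gamma$ have finite order. A germ of finite order with
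$\kappa=1$ is the identity, so $\theta\mapsto\kappa$ embeds $\Gamma$ in $\C^*$.
A finitely generated Abelian torsion group is finite.
\end{proof}

Let $G_0\subset G$ be generated by $H_1,\ldots,H_4$, and let
$\gamma=\gamma_1\cdots\gamma_l$, where each factor lies in one of the $H_i$.
The quadruples of germs
$$\gamma_1\cdots\gamma_k(x_1,x_2,x_3,x_4),\quad 0\leq k\leq l,$$
are local parametrizations of $\Sigma$, and any two consecutive ones have a
common entry. So $\gamma x_1$, as a function of $x_1$, is a composition of
branches of the algebraic functions which relate the coordinates on $\Sigma$.
Therefore it is algebraic, and all its branches are finite at finite points.
After continuation to infinity it takes the form $\theta(x_1^{1/N})^N$ with
$\theta\in\Gamma$. Distinct germs remain distinct when continued along a common
path, so by Lemma \ref{finite} the orbit $G_0x_1$ is finite.

Let $T$ be the product of the $n$ germs in this orbit. For each $i$ it is an
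algebraic function of $x_i$, which is finite at finite points and has the order
of growth $|x_i|^n$ at infinity. It is invariant under $H_i$, so it is a
single-valued function of $x_i$. Hence $T=P_i(x_i)$ with a polynomial $P_i$ of
degree $n$. This is property (i), and Lemma \ref{poly} shows that
$\phi_3/\phi_1$ or $\phi_4/\phi_1$ is constant. Theorem 1 is proved.

\end{document}
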